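\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Points}{\mathcal{P}}
\newcommand{\dela}{\mathcal{D}}
\newcommand{\spanner}{\mathcal{S}}
\newcommand{\skel}{\mathcal{H}}
\newcommand{\round}{\mathcal{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Fully Dynamic Plane Spanners:\\ Bounded Degree, Low Weight, and Delaunay Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Points$ be a set of at most $n$ points in the plane that changes by insertions and deletions. In this paper, we show how to maintain a plane spanner of $\Points$ of bounded degree, deterministically, in polylogarithmic amortized time per update. To our knowledge, no sublinear update time was known for any plane spanner, even with unbounded degree. For any $0<\eps\le1$, our spanner is a subgraph of the Delaunay triangulation and preserves all distances of the triangulation within a factor of $1+\eps$. Its maximum degree is $\Oh(1/\eps)$, its weight is $\Oh(1/\eps)$ times that of a minimum spanning tree, and both bounds are tight. One update can change $\Omega(n)$ edges of the triangulation, but it changes only polylogarithmically many edges of the spanner in the worst case. None of the bounds depends on the spread of the points. Combined with the best known bound for Delaunay triangulations, the result gives a fully dynamic plane spanner with stretch factor below $1.6$.
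\end{abstract}

\section{Introduction}

Let $\Points$ be a finite set of points in the plane, and let $G$ be a graph on $\Points$ whose edges are line segments weighted by their lengths. We call $G$ a \emph{$\rho$-spanner} if all $p,q\in\Points$ are joined in $G$ by a path of length at most $\rho|pq|$; the least such $\rho$ is the \emph{stretch factor} of $G$. The graph is \emph{plane} if no two of its edges cross. Its \emph{lightness} is its weight divided by the weight of a Euclidean minimum spanning tree of $\Points$. In this paper, we study how to keep a plane spanner of small degree and small stretch factor up to date while points are inserted and deleted.

Plane spanners originate with Chew~\cite{Che89}, who obtained them from Delaunay triangulations based on squares and on equilateral triangles. Let $C_0$ be the worst-case stretch factor of the classical Delaunay triangulation. Dobkin et al.~\cite{DFS90} proved $C_0<5.09$, Keil and Gutwin~\cite{KG92} proved $C_0<2.42$, and Xia~\cite{Xia13} proved $C_0<1.998$. A recent computer-assisted proof by Mo et al.~\cite{MCD26} gives $C_0\le1.5949$, close to the lower bound $1.5932$ of Xia and Zhang~\cite{XZ11}. No family of plane graphs is known to do better.

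Applications to wireless networks led to the additional requirement of bounded degree. Bose et al.~\cite{BGS05} achieved degree 27 together with constant lightness. The degree was later lowered to 14 by Kanj and Perkovi\'c~\cite{KP08}, and to 6 and then 4 by Bonichon et al.~\cite{BGHP10,BKPX15}. Kanj, Perkovi\'c, and T\"urko\u{g}lu~\cite{KPT16} obtained degree 4 with stretch factor 20. At the other end of the trade-off, Kanj, Perkovi\'c, and Xia~\cite{KPX10} obtained stretch factor $(1+\eps)C_0$ with degree and lightness $\Oh(1/\eps)$.

All these constructions are static, whereas the nodes of a network come and go. When crossings are allowed, efficient dynamic spanners are available. Gao et al.~\cite{GGN06} maintain a $(1+\eps)$-spanner in $\Oh(\log\Phi)$ time per update, where the \emph{spread} $\Phi$ is the ratio of the largest to the smallest distance in $\Points$. Gottlieb and Roditty~\cite{GR08} achieve $\Oh(\log n)$ time and bounded degree. Following work of Khodabandeh and Eppstein~\cite{KE24}, Bhore et al.~\cite{BCF26} achieve constant lightness in time polylogarithmic in $\Phi$. These spanners are not plane in general. The plane constructions, for their part, begin by computing a Delaunay triangulation, and that triangulation is unstable: if the points are spread around a circle, then inserting the center creates $\Omega(n)$ edges. We know of no earlier algorithm that maintains a plane graph of constant stretch factor in $o(n)$ time per update under arbitrary updates (see Table~\ref{ta:results}).

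\begin{table}[ht]
\centering\small
\begin{tabular}{lccccc}
\bf Paper & \bf Plane & \bf Degree & \bf Lightness & \bf Stretch & \bf Update time\\ \hline
Bonichon et al.~\cite{BGHP10} & yes & 6 & -- & 6 & static\\ \hline
Kanj et al.~\cite{KPT16} & yes & 4 & -- & 20 & static\\ \hline
Kanj et al.~\cite{KPX10} & yes & $\Oh(1/\eps)$ & $\Oh(1/\eps)$ & $(1+\eps)C_0$ & static\\ \hline
Gottlieb and Roditty~\cite{GR08} & no & $\eps^{-\Oh(1)}$ & -- & $1+\eps$ & $\Oh(\log n)$\\ \hline
Bhore et al.~\cite{BCF26} & no & -- & $\eps^{-\Oh(1)}$ & $1+\eps$ & $\log^{\Oh(1)}\Phi$\\ \hline
\bf This paper & \bf yes & $\Oh(1/\eps)$ & $\Oh(1/\eps)$ & $(1+\eps)C_0$ & $\log^{\Oh(1)}n$\\ \hline
\end{tabular}
\caption{Static plane spanners and dynamic spanners. Update times are for fixed $\eps$.}
\label{ta:results}
\end{table}

In this paper, we show that the static guarantees of~\cite{KPX10} can be maintained deterministically in $(\eps^{-1}\log n)^{\Oh(1)}$ amortized time per update (Theorem~\ref{thm:main}). The same expression bounds, in the worst case, the number of edges that an update changes. We do not optimize the exponent or the constants, and we do not reach the small absolute degrees of~\cite{BGHP10,BKPX15,KPT16}.

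The algorithm never stores the Delaunay triangulation. It samples the triangulation with small linear programs, which we call \emph{probes}, placed on grids of all scales. The key geometric fact is that one point influences probes at only a few scales, however large the spread is. Probes can miss the long sides of nearly degenerate triangles, but detouring around all of these costs little. To bound the degree, we arrange the long sides of flat triangles in binary trees and keep only a few of them at each point. A final greedy pass brings the degree and the lightness down to $\Oh(1/\eps)$.

Several ingredients come from earlier work. Lemma~\ref{lem:veryflat} is a version of Eppstein's upper bound on the stretch factor of $\beta$-skeletons~\cite{Epp02}. Greedy pruning of planar graphs is due to Levcopoulos and Lingas~\cite{LL92} and Alth\"ofer et al.~\cite{ADDJS93}. Maintaining a greedy subgraph by local repairs and distance estimates is the approach of~\cite{KE24,BCF26}; we run it in overlapping windows of scales. The path around a fan in Lemma~\ref{lem:degree} is in the spirit of~\cite{KP08}.

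We end by observing that no graph approximating Delaunay distances within $1+\eps$, static or dynamic, can guarantee asymptotically smaller degree or lightness.

\section{Preliminaries}

The set $\Points$ is initially empty and always has at most $n$ points, where $n\ge2$. We assume general position: no three points are collinear and no four are cocircular. We use the real RAM with the operations $\lfloor x\rfloor$ and $\lfloor\log_2x\rfloor$, as is usual for grid-based algorithms. We write $d_G$ for the distance in a graph $G$, and we allow paths to repeat points. Throughout,
\[
0<\eps\le1,\qquad \theta=\frac{\sqrt\eps}{10},\qquad \delta=\frac{\theta}{\sqrt{\ln(2n)}},\qquad s=\frac1{\cos\theta}.
\]

Disks are closed, and a disk is \emph{empty} if its interior contains no point of $\Points$. Two points are adjacent in the Delaunay triangulation $\dela$ exactly when they lie on the boundary of an empty disk; we call such a disk a \emph{witness} of the edge. The two angles opposite an interior edge of $\dela$ sum to less than $\pi$. The only stretch bound used in our proofs is $d_\dela(p,q)<2|pq|$ for $p\ne q$~\cite{Xia13}.

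We access $\Points$ through the polyhedron
\[
\Pi=\{(c,z)\in\mathbb R^2\times\mathbb R:\ z\le|p|^2-2c\cdot p\ \text{ for all }p\in\Points\}.
\]
The lowest of these planes at $c$ belongs to a point of $\Points$ nearest to $c$. Chan's deterministic data structure~\cite[Section~4]{Cha19} finds that plane in $\Oh(\log^2n)$ time, with $\Oh(\log^4n)$ amortized time per update. A query consists of planar point locations and comparisons of heights, so it gives a separation routine for $\Pi$ that examines its input only through signs of affine functions. In fixed dimension, such a routine allows a linear function to be optimized in time polynomial in the running time of the routine~\cite{NPT92}; see also~\cite{Mat93}. Hence we can optimize a linear function over $\Pi$, subject to $\Oh(1)$ further linear constraints, in $\log^{\Oh(1)}n$ time. We call this an \emph{LP query}.

\begin{definition}
An edge $e=uv$ of $\dela$ is \emph{obtuse} if some triangle $uwv$ of $\dela$ has an obtuse angle at $w$. This triangle is unique. We denote it by $T(e)$ and its circumradius by $R(e)$, and we set $\varphi(e)=\pi-\angle uwv$, so that $|e|=2R(e)\sin\varphi(e)$. We orient $e$ from its \emph{tail} $u$ to its \emph{head} $v$ so that $w$ lies on its right. The edges $uw$ and $wv$ are the \emph{first} and \emph{second child} of $e$. An obtuse edge with $\varphi(e)\le\theta$ is \emph{flat}; all other edges of $\dela$ are \emph{non-flat}.
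\end{definition}

Children are shorter than their parent. A \emph{descent} is a sequence $e_0,\dots,e_k$ in which, for $1\le i\le k$, the edge $e_{i-1}$ is flat and $e_i$ is one of its children. We write $r_i$ for the other child of $e_{i-1}$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] An obtuse edge $f$ has at most one parent $e$, and then $R(f)<R(e)$.
\item[(b)] A non-flat edge $e$ has a witness of radius at most $|e|/(2\sin\theta)$.
\item[(c)] In a descent, the edges $e_k,r_1,\dots,r_k$ form, in some order, a path between the endpoints of $e_0$, and $\sum_i|r_i|\le s(|e_0|-|e_k|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $T(e)$ must be the triangle at $f$ other than $T(f)$. Its angle opposite $f$ is smaller than $\varphi(f)$, so its circumradius is larger. For (b), use the circumdisk of $T(e)$ if $e$ is obtuse, and the disk with diameter $e$ otherwise. For (c), the law of cosines gives $|e_{i-1}|\ge|e_i|+|r_i|\cos\theta$, and we sum over $i$.
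\end{proof}

\begin{lemma}\label{lem:family}
Let $e$ and $g$ be distinct flat edges with $|e|\le|g|$ that meet at an angle less than $\pi/3$. If they have the same tail (resp., head), then $e$ is obtained from $g$ by repeatedly taking the first (resp., second) child.
\end{lemma}

\begin{proof}
By symmetry, suppose they have the same tail $v$. Let $f_i=vw_i$, for $0\le i\le k$, be the edges of $\dela$ in the closed angle between them, in counterclockwise order, and let $t_i$ be the angle from $f_0$ to $f_i$. Each $vw_iw_{i+1}$ is a triangle of $\dela$.

We claim that $f_i$ is obtuse, has tail $v$, and satisfies $\varphi(f_i)\le\theta+t_i$. This holds for $i=0$. If it holds for $i$, then the triangle $vw_iw_{i+1}$, which lies to the left of $f_i$, has an angle less than $\varphi(f_i)$ at $w_{i+1}$. Its exterior angle at $w_i$ is therefore less than $\varphi(f_i)+t_{i+1}-t_i\le\theta+t_{i+1}<\pi/2$. This proves the claim for $i+1$ and shows that $f_i$ is the first child of $f_{i+1}$. The lengths increase with $i$, so $f_0=e$ and $f_k=g$.
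\end{proof}

\begin{lemma}\label{lem:veryflat}
Start with an edge $e$ of $\dela$ and, any number of times, replace an obtuse edge $f$ with $\varphi(f)\le\delta$ by its two children. The resulting path has length at most $s|e|$.
\end{lemma}

\begin{proof}
Let $q=1+\delta^2/2$. Consider one replacement, scaled so that the lengths $a,b$ of the children sum to 1. By convexity in the exponent and the law of cosines,
\[
a^q+b^q\le(2-q)(a+b)+(q-1)(a^2+b^2)=1-ab\delta^2\le|f|^2\le|f|^q .
\]
So the $q$th powers of the lengths on the final path sum to at most $|e|^q$. By Lemma~\ref{lem:basic}(a), no edge is replaced twice. Since $\dela$ has fewer than $2n$ triangles, the path has at most $2n$ edges. By H\"older's inequality, its length is at most $(2n)^{q-1}|e|=\exp(\theta^2/2)|e|\le s|e|$.
\end{proof}

\section{Probes}

We now introduce the tool that selects edges of $\dela$. For a point $c$ of the plane, let $O(c)$ be the largest empty disk centered at $c$, and let $\sigma(c)$ be the set of points of $\Points$ on its boundary. Thus $\sigma(c)$ is a vertex, an edge, or a triangle of $\dela$.

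\begin{definition}
Let $K\ge1\ge h>0$. A \emph{probe of type $(K,h)$} is a pair $(j,x)$ with $j\in\mathbb Z$ and $x\in h2^j\mathbb Z^2$. Let $c^*$ be the lexicographically smallest maximizer of
\[
\Psi(c)=\min_{p\in\Points}\bigl(|cp|^2-|cx|^2\bigr)
\quad\text{over the square}\quad Q=x+[-K2^j,K2^j]^2 .
\]
The \emph{disk} of the probe is $O(c^*)$. The probe \emph{reports} $\sigma(c^*)$ if its disk has radius at most $2K2^j$ and $\sigma(c^*)$ has diameter at least $2^j$. Otherwise, or if $\Points=\emptyset$, it reports nothing.
\end{definition}

The function $\Psi$ is a minimum of affine functions with gradients $2(x-p)$. It is therefore concave, and the usual optimality conditions give two facts. First, $c$ maximizes $\Psi$ over the whole plane if and only if $x\in\conv\sigma(c)$. Second, there is a point $z\in\conv\sigma(c^*)$ such that
\begin{equation}\label{eq:opt}
(x-z)\cdot(q-c^*)\le0\qquad\text{for all }q\in Q .
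\end{equation}
We can find $c^*$ with three LP queries, and $\sigma(c^*)$ with $\Oh(1)$ nearest-point queries and temporary deletions. Evaluating a probe thus takes $\log^{\Oh(1)}n$ amortized time.

The next two lemmas show that an update affects few probes.

\begin{lemma}\label{lem:scales}
Let $o\notin\Points$ and $k\ge1$. With $\Oh(k)$ LP queries we can compute $\Oh(k)$ numbers with the following property. If an empty disk of radius $R>0$ contains $o$ and has on its boundary a point $u\in\Points$ with $|ou|\ge R/k$, then one of the numbers lies in $[R/(4k),2R]$.
\end{lemma}

\begin{proof}
Take $o$ as the origin, and let $V=\{c:2c\cdot p\le|p|^2\text{ for all }p\in\Points\}$ be its Voronoi cell. Divide the plane into $\Oh(k)$ cones with apex $o$ and angle at most $1/(4k)$. For each cone, one LP query finds the largest projection onto its bisector of a point of $V$ in the cone. We output those maxima that are finite.

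Given a disk as in the statement, shrink it towards $u$ until $o$ lies on its boundary. The new center $c$ belongs to $V$, and $|u|/2\le|c|\le R$. The angle between $c$ and $u$ has cosine $|u|/(2|c|)\ge1/(2k)$. So for any nonzero $c'\in V$ in the cone of $c$, the angle between $c'$ and $u$ has cosine at least $|u|/(4|c|)$. The constraint $2c'\cdot u\le|u|^2$ then gives $|c'|\le2|c|$. The number computed for this cone lies in $[|c|/2,2|c|]\subseteq[R/(4k),2R]$.
\end{proof}

\begin{lemma}\label{lem:stable}
Given $o\notin\Points$, we can list, using $\Oh(K)$ LP queries, $\Oh(K^3h^{-2}\log(2K))$ probes of type $(K,h)$ that include every such probe whose reports for $\Points$ and $\Points\cup\{o\}$ differ.
\end{lemma}

\begin{proof}
Fix a probe $(j,x)$. Let $\Psi,c^*$ refer to $\Points$, and let $\Psi^+,c^+$ refer to $\Points\cup\{o\}$. If the disk for $\Points$ misses $o$, then $\Psi^+(c^*)=\Psi(c^*)$, and $c^+=c^*$ because $\Psi^+\le\Psi$. If the disk for $\Points\cup\{o\}$ misses $o$, then $\Psi=\Psi^+$ near $c^+$. By concavity, $c^+$ maximizes $\Psi$ over $Q$, and so does every point of the segment $[c^+c^*]$. Again $c^+=c^*$, since otherwise points of this segment near $c^+$ would be lexicographically smaller maximizers of $\Psi^+$. In both cases the two disks coincide and miss $o$, so the reports agree.

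Hence, if the reports differ, both disks contain $o$, and at least one of them yields a report. Its radius $R$ lies in $[2^{j-1},2K2^j]$. Some reported point $u$ satisfies $|ou|\ge2^{j-1}\ge R/(4K)$, and in particular $u\in\Points$. By Lemma~\ref{lem:scales} with $k=4K$, we have $\mu/(4K)\le2^j\le32K\mu$ for one of $\Oh(K)$ computed numbers $\mu$. This leaves $\Oh(K\log(2K))$ values of $j$. For each of them, $|ox|\le4K2^j$ leaves $\Oh(K^2/h^2)$ values of $x$.
\end{proof}

We use two types of probes. \emph{Edge probes} have $K=4/\theta$ and $h=\theta^2/(1440K^3)$. \emph{Triangle probes} have $K=4/\delta$ and $h=\delta/250$. The following lemmas describe what they find.

\begin{lemma}\label{lem:edgeprobe}
For every non-flat edge $uv$, the report of some edge probe $(j,x)$ contains points $u',v'$ with $|uu'|,|vv'|\le\theta^2|uv|$ and $|u'v'|\ge2^j$.
\end{lemma}

\begin{proof}
Choose $j$ with $2^{j+1}\le|uv|<2^{j+2}$, and let $x$ be a grid point nearest to the midpoint of $uv$. Take $2^j$ as the unit of length, and use coordinates in which $u=(-a,0)$ and $v=(a,0)$. Then $1\le a<2$ and $|x|\le h$. By Lemma~\ref{lem:basic}(b), $uv$ has a witness with center $c=(0,c_2)$ and radius $R\le3/\theta$. Thus $Q$ contains the unit disk around $c$, and $|cc^*|\le3K$. The disk of the probe has radius $R^*\le|c^*u|\le2K$, and every point of $\sigma=\sigma(c^*)$ has norm at most $4K$.

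If $c^*=c$, then $u,v\in\sigma$ and we are done. Otherwise, consider
\[
g(p)=\frac{(|pc|^2-R^2)-(|pc^*|^2-R^{*2})}{2|cc^*|}.
\]
This function is affine, and its gradient is the unit vector in the direction of $c^*-c$. Both disks are empty, so $g\le0$ on $[uv]$ and $g\ge0$ on $\conv\sigma$. For the point $z$ of~\eqref{eq:opt}, this gives $z\cdot(c^*-c)\ge0$. If $z\neq x$, then~\eqref{eq:opt} with $q=c+(x-z)/|xz|$ yields
\[
|xz|\le(x-z)\cdot(c^*-c)\le x\cdot(c^*-c)\le3Kh .
\]
In any case $|z|\le\zeta:=4Kh$, and hence $g(z)\le\zeta$ and $g(0)\ge-\zeta$.

Write $g(p)=g(0)+g_1p_1+g_2p_2$. The values $g(u),g(v)$ are nonpositive and have average $g(0)$, so $|g_1|\le\zeta$, and therefore $|g_2|\ge1/2$. For $p\in\sigma$ we obtain $|p_2|\le2g(p)+10K\zeta$. For such $p$ we also have
\[
0\le p_1^2-a^2+p_2(p_2-2c_2)=|pc|^2-R^2\le6Kg(p),
\]
and so $\bigl||p_1|-a\bigr|\le|p_1^2-a^2|\le6Kg(p)+6K|p_2|$. If $\hat p$ denotes the nearer of $u,v$ to $p$, it follows that
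\[
|p\hat p|\le6Kg(p)+7K|p_2|\le20Kg(p)+70K^2\zeta .
\]
Write $z$ as a convex combination $\sum_{p\in\sigma}\lambda_pp$. Since $\sum\lambda_pg(p)=g(z)\le\zeta$,
\[
\sum\lambda_p|p\hat p|\le90K^2\zeta=\theta^2/4 .
\]
The point $\sum\lambda_p\hat p$ is thus within $\zeta+\theta^2/4\le1/2$ of the origin. Consequently, the points with $\hat p=u$ have total weight at least $1/4$, and one of them, $u'$, satisfies $|uu'|\le\theta^2$. We find $v'$ in the same way. Finally, $|u'v'|\ge2-2\theta^2\ge1$, so the probe reports $\sigma$.
\end{proof}

\begin{definition}
A flat edge $e$ is \emph{marked} if some triangle probe reports $T(e)$. An edge of $\dela$ is \emph{settled} if it is marked or non-flat.
\end{definition}

\begin{lemma}\label{lem:triprobe}
From every flat edge $e$ with $\varphi(e)>\delta$, there is a descent, possibly trivial, to a settled edge of length at least $|e|/2$.
\end{lemma}

\begin{proof}
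Descend from $e_0=e$ by always taking a longer child, and let $e_k$ be the last edge met that has length at least $|e|/2$. If $e_k$ is non-flat, we are done. Otherwise, $e_{k+1}$ exists. Let $U$ be the union of $T(e_0),\dots,T(e_k)$.

For $i\le k$ we have $|e_{i+1}|\ge|e|/4$. By Lemma~\ref{lem:basic}(a), we also have $\sin\varphi(e_i)\ge\frac12\sin\varphi(e)\ge\delta/4$. So $T(e_i)$ has area at least $\delta|e||r_{i+1}|/32$. Since $\sum_{i\le k}|r_{i+1}|\ge|e|-|e_{k+1}|>|e|/2$, the area of $U$ exceeds $\delta|e|^2/64$.

The boundary of $U$ is contained in the closed curve formed by $e,e_{k+1},r_1,\dots,r_{k+1}$. This curve has length at most $3|e|$ by Lemma~\ref{lem:basic}(c). Choose $j$ with $2^{j+1}\le|e|<2^{j+2}$, and let $w=h2^j\le\delta|e|/500$. The points within distance $w$ of the curve cover an area of at most $6w|e|+\pi w^2<\delta|e|^2/64$. Hence $U$ contains a disk of radius $w$ that misses the curve, and this disk contains a point $x\in h2^j\mathbb Z^2$.

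Either $x$ is interior to one of the triangles, or it is in the relative interior of an edge shared by two of them. Accordingly, the maximizers of $\Psi$ over the plane are the circumcenter of that triangle, or the segment between the two circumcenters. These centers are within distance $R(e)\le|e|/\delta\le K2^j$ of $x$, so they lie in $Q$. Thus $c^*$ is the circumcenter of some $T(e_i)$ with $i\le k$. As $|e_i|\ge2^j$, the triangle probe $(j,x)$ reports $T(e_i)$, and $e_i$ is marked.
\end{proof}

\section{The Spanner}

In this section, we define the spanner $\spanner$ as a function of the current point set. We first select a subgraph $\skel$ of $\dela$, and then prune it.

Divide the directions around each point $v$ into six half-open cones of angle $\pi/3$. The marked edges with tail $v$ in one cone form a \emph{tail family}, and those with head $v$ in one cone form a \emph{head family}. Every marked edge lies in one family of each kind. By Lemma~\ref{lem:family}, the edges of a family have distinct lengths.

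\medskip\noindent{\bf Constructing the subgraph $\skel$ of $\dela$:}
\begin{enumerate}
\item For every edge probe $(j,x)$, we add to $\skel$ the edges of its report that have length at least $2^j$. We denote the set of these edges by $\round$.
\item We add to $\skel$ every marked edge that is among the two longest edges of its tail family and among the two longest edges of its head family. We call these edges \emph{leading}.
\end{enumerate}

For the pruning, let $\alpha=\eps/50$, $L=\lceil\log_2(4n/\alpha)\rceil$, and $\gamma=\alpha/(CL)$, where $C$ is a sufficiently large absolute constant. The \emph{level} of an edge $e$ is $\lfloor\log_2|e|\rfloor$. For $m\in\mathbb Z$, \emph{block} $m$ consists of the levels $j$ with $mL\le j<(m+1)L$. Let $\Gamma_j=\gamma2^j\mathbb Z^2$. When working at level $j$, we write $\bar u$ for the point of $\Gamma_{j-1}$ nearest to $u$. All ties are broken lexicographically.

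\medskip\noindent{\bf Choosing and ordering the candidates:}
\begin{enumerate}\setcounter{enumi}{2}
\item Among the edges $uv\in\skel$ with the same level and the same pair $\{\bar u,\bar v\}$, we call the shortest one a \emph{candidate}.
\item For each level $j$, we tile the plane with squares of side $2^j$, and color each square by its two indices modulo 100. A candidate of level $j$ belongs to the square containing its lexicographically smaller endpoint. We order the candidates $e$ of level $j$ by $\lfloor|e|/(\alpha2^j)\rfloor$, then by color, and then lexicographically. Candidates that agree in the first two keys form a \emph{round}. Each level has $\Oh(1/\alpha)$ rounds.
\end{enumerate}

Each block $m$ is pruned by a separate computation. It visits the $2L$ levels of blocks $m-1$ and $m$ in increasing order and builds a set $F$ of edges, which is initially empty. After level $j$, it holds a table with an entry $D_j(a,b)$ for all $a,b\in\Gamma_j$ with $|ab|\le8\cdot2^j$. The table preceding the first level has entries $4|ab|$.

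During level $j$, let $X$ be the following weighted graph on $\Gamma_{j-1}$. It has an edge $ab$ of weight $D_{j-1}(a,b)$ for each entry of the previous table. It also has an edge $\bar u\bar v$ of weight $|uv|+4|u\bar u|+4|v\bar v|$ for each edge $uv$ of level $j$ that is currently in $F$.

\medskip\noindent{\bf Processing level $j$ in the computation for block $m$:}
\begin{enumerate}\setcounter{enumi}{4}
\item If $j$ is in block $m-1$, we add all candidates of level $j$ to $F$.
\item If $j$ is in block $m$, we test the candidates $uv$ of level $j$ in order. If $d_X(\bar u,\bar v)>(1+5\alpha)|uv|$, we add $uv$ both to $F$ and to $\spanner$.
\item We set $D_j(a,b)=d_X(a,b)$ for every entry of the new table.
\end{enumerate}

Here is an overview of the analysis. Step 1 provides a substitute for every non-flat edge, and step 2 keeps enough flat edges to stop the detours around the others from accumulating. Steps 3--7 imitate the greedy spanner algorithm on $\skel$, so $\spanner$ has no cycle whose length is close to twice that of its longest edge. This gives the bounds on weight and degree. Since no block uses the decisions of another block, a change in $\skel$ propagates through at most $2L$ levels.

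\section{Properties of the Spanner}

Since $\spanner\subseteq\skel\subseteq\dela$, the graph $\spanner$ is plane. In this section, we bound its stretch factor, its weight, its degree, and its update time, in that order.

The \emph{expansion} of an edge $e\in\dela$ is the path obtained from $e$ by replacing unsettled edges with their children until all edges are settled.

\begin{lemma}\label{lem:expansion}
The expansion of any edge $e\in\dela$ has length at most $\tau|e|$, where $\tau=s/(2-s^2)$.
\end{lemma}

\begin{proof}
Let $t\ge1$ be the largest ratio, over all edges of $\dela$, between the length of the expansion and the length of the edge. Suppose that $e$ is flat with $\varphi(e)>\delta$, and stop the descent of Lemma~\ref{lem:triprobe} at its first settled edge $e_k$. By Lemma~\ref{lem:basic}(c), the expansion of $e$ has length at most
\[
|e_k|+st(|e|-|e_k|)\le\tfrac12(1+st)|e| .
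\]
This bound holds trivially for settled edges. Now take any edge $e$, and first replace only unsettled edges $f$ with $\varphi(f)\le\delta$, for as long as possible. By Lemma~\ref{lem:veryflat}, we obtain a path of length at most $s|e|$, and the bound above applies to each of its edges. Hence $t\le s(1+st)/2$, which gives $t\le\tau$.
\end{proof}

\begin{lemma}\label{lem:leading}
The endpoints of any edge $e\in\dela$ are joined by a path of length at most $s\tau^2|e|$ that consists of leading edges and non-flat edges, none longer than $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expansion}, it suffices to find such a path of length at most $s\tau|e|$ when $e$ is marked but not leading. By symmetry, assume that the tail family of $e$ contains a longer edge. Then $e$ is a first child by Lemma~\ref{lem:family}.

Descend from $e_0=e$ through first children until a non-flat edge $e_k$ is reached. Take the path of Lemma~\ref{lem:basic}(c) and replace each $r_i$ by its expansion. The result has length at most $s\tau|e|$, and all its edges are settled. It remains to show that any marked edge $f$ in the expansion of $r_i$ is leading.

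Let $g$ be a longer edge in one of the two families of $f$. By Lemma~\ref{lem:family}, $g$ is an ancestor of $f$. Parents of obtuse edges are unique, and the edges replaced during the expansion of $r_i$ are unmarked. So $g$ is $e_{i-1}$ or an ancestor of $e_{i-1}$, and the chain from $g$ down to $f$ includes the step from $e_{i-1}$ to its second child $r_i$. By Lemma~\ref{lem:family}, $g$ is not in the tail family of $f$. Thus $g$ is in the head family, and the chain takes only second children. Since $e_{i-1}$ is a first child, this forces $g=e_{i-1}$. Therefore $f$ is the longest edge of its tail family and one of the two longest edges of its head family.
\end{proof}

\begin{lemma}\label{lem:H}
For all $p,q\in\Points$, we have $d_\skel(p,q)\le(1+\eps/4)\,d_\dela(p,q)$.
\end{lemma}

\begin{proof}
It suffices to consider edges $pq\in\dela$, and we use induction on their length. Take the path of Lemma~\ref{lem:leading}; its leading edges are in $\skel$. For each of its non-flat edges $uv$, Lemma~\ref{lem:edgeprobe} gives an edge $u'v'\in\round$ of length at most $(1+2\theta^2)|uv|$. We have $d_\dela(u,u')\le2\theta^2|uv|<|pq|$, so the inductive hypothesis applies to all edges of a shortest path from $u$ to $u'$. Hence $d_\skel(u,u')\le4\theta^2|uv|$, and likewise for $v$. It follows that $d_\skel(u,v)\le(1+10\theta^2)|uv|$.

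Since $\theta\le1/10$, we have $s\le1+0.51\theta^2$ and $\tau\le1+1.6\theta^2$. Thus $d_\skel(p,q)\le(1+4\theta^2)(1+10\theta^2)|pq|\le(1+\eps/4)|pq|$.
\end{proof}

To analyze the pruning, we identify the metric that the tables approximate.

\begin{definition}
For a finite set $F$ of edges, an \emph{$F$-route} is a polygonal path made of whole edges of $F$ and of arbitrary segments, called \emph{jumps}. An edge costs its length, and a jump costs four times its length. For points $a,b$ of the plane, $\Delta_F(a,b)$ is the least cost of an $F$-route between them.
\end{definition}

Clearly, $\Delta_F$ is a metric and $|ab|\le\Delta_F(a,b)\le4|ab|$.

\begin{lemma}\label{lem:estimate}
When a candidate $uv$ is tested in step 6, $|d_X(\bar u,\bar v)-\Delta_F(u,v)|\le\alpha|uv|$.
\end{lemma}

\begin{proof}
Let $j$ be the $i$th level of the computation. We show by induction on $i$ that, for an absolute constant $C_1$ and at all times during this level,
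\begin{equation}\label{eq:est}
\Delta_F(a,b)\le d_X(a,b)\le(1+C_1\gamma)^i\Delta_F(a,b)
\quad\text{for }a,b\in\Gamma_{j-1}\text{ with }|ab|\le8\cdot2^j .
\end{equation}
Let $F'$ be the part of $F$ below level $j$. By induction, or by definition if $i=1$, the entries of $D_{j-1}$ lie between $\Delta_{F'}$ and $(1+C_1\gamma)^{i-1}\Delta_{F'}$. So every edge of $X$ weighs at least the $\Delta_F$-distance between its ends, which proves the first inequality.

For the second, take a cheapest $F$-route from $a$ to $b$. If it costs less than $2^j$, then it is an $F'$-route, and the entry $D_{j-1}(a,b)$ suffices. Otherwise, its cost is between $2^j$ and $32\cdot2^j$. Edges of $F'$ are shorter than $2^j$ and jumps can be subdivided, so we can cut the route into $\Oh(1)$ pieces, each of which is an edge of level $j$ or an $F'$-route of cost at most $2\cdot2^j$. Round the cut points to $\Gamma_{j-1}$. A piece of cost $w$ becomes an edge of $X$ of weight at most $(1+C_1\gamma)^{i-1}(w+\Oh(\gamma2^j))$. Summing over the pieces proves~\eqref{eq:est}, because the route costs at least $2^j$.

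Finally, $i\le2L$, $\Delta_F(u,v)\le4|uv|$, and rounding $u$ and $v$ changes $\Delta_F$ by $\Oh(\gamma|uv|)$. The total error is $\Oh(L\gamma|uv|)$, which is at most $\alpha|uv|$ when $C$ is large enough.
\end{proof}

\begin{lemma}\label{lem:stretch}
For all $p,q\in\Points$, we have $d_\spanner(p,q)\le(1+\eps)\,d_\dela(p,q)$.
\end{lemma}

\begin{proof}
Let $e\in\skel$ be an edge of block $m$, and let $F$ be the final set in the computation for that block. If $e$ is a candidate, then either $e\in F$ or, by Lemma~\ref{lem:estimate}, its endpoints are joined by an $F$-route of cost at most $(1+6\alpha)|e|$. If $e$ is not a candidate, two jumps of total cost at most $8\gamma|e|\le\alpha|e|$ connect it to a candidate of the same level that is no longer. In all cases, there is a route of cost at most $(1+7\alpha)|e|$ whose edges belong to $\spanner$ or are edges of $\skel$ in block $m-1$.

Apply this statement again to the edges of block $m-1$, and remove any loops. We get a route of cost at most $(1+7\alpha)^2|e|$ with at most $n$ edges, each in $\spanner$ or in block $m-2$. The latter are shorter than $2^{-L}|e|$, so turning them into jumps adds at most $4n2^{-L}|e|\le\alpha|e|$. The result is an $\spanner$-route of cost at most $(1+16\alpha)|e|$. By Lemma~\ref{lem:H}, for distinct $p,q\in\Points$,
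\[
\Delta_\spanner(p,q)\le(1+16\alpha)(1+\eps/4)\,d_\dela(p,q)\le(1+\eps)\,d_\dela(p,q)<4|pq| .
\]

Now take a cheapest $\spanner$-route from $p$ to $q$, and merge consecutive jumps. Any remaining jump of positive length joins two points of $\Points$, and by the last inequality it could be replaced with a cheaper route. So there is no such jump, and $d_\spanner(p,q)=\Delta_\spanner(p,q)$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Every simple cycle of $\spanner$ is more than $2+\alpha/2$ times as long as its longest edge. Consequently, $\spanner$ has lightness $\Oh(1/\eps)$.
\end{lemma}

\begin{proof}
Let the cycle have length $\ell$. Among its edges of highest level, let $uv$ be the last in the order of step 4, and let $m$ be its block. Every edge of the cycle has length at most $(1+\alpha)|uv|$. When $uv$ is tested, the other edges of the cycle in blocks $m$ and $m-1$ are in $F$. Those in lower blocks cost at most $\alpha|uv|$ in total as jumps. Since $uv$ is accepted, Lemma~\ref{lem:estimate} gives
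\[
(1+4\alpha)|uv|<\Delta_F(u,v)\le\ell-|uv|+\alpha|uv| .
\]
The first claim follows from $(2+3\alpha)/(1+\alpha)\ge2+\alpha/2$.

Alth\"ofer et al.~\cite{ADDJS93} proved that, for $t>1$, every connected weighted planar graph $G$ has a subgraph that preserves its distances within a factor of $t$ and weighs at most $1+2/(t-1)$ times a minimum spanning tree of $G$. Take $G=\spanner$ and $t=1+\alpha/2$. By the first claim, the subgraph cannot omit any edge. By Lemma~\ref{lem:stretch}, a minimum spanning tree of $\spanner$ weighs at most four times a Euclidean one. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:degree}
The maximum degree of $\spanner$ is $\Oh(1/\eps)$.
\end{lemma}

\begin{proof}
A point $v$ has 12 families, and hence at most 24 leading edges. Let $\beta=\eps/10^5$. Cover the directions at $v$ with $\Oh(1/\eps)$ cones of angle $\beta$, and split each cone into two closed parts along the shortest edge of $\dela$ at $v$ in that cone. We show that each part contains at most one edge of $\spanner\cap\round$ at $v$.

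Let $vw_0,\dots,vw_k$ be the edges of $\dela$ in one part, in angular order starting from the shortest. Let $\ell_i=|vw_i|$, and let $t_i\le\beta$ be the angle between $vw_0$ and $vw_i$. In polar coordinates around $v$, the emptiness of a witness of $vw_j$ reads
\begin{equation}\label{eq:polar}
\ell_i\ge\ell_j\cos(t_i-t_j)+B_j\sin(t_i-t_j)\qquad\text{for all }i,
\end{equation}
where $B_j/2$ is the signed distance from the center of the witness to the line $vw_j$. For $j\ge1$, taking $i=0$ and using $\ell_0\le\ell_j$ gives $B_j\ge-\ell_j\tan(t_j/2)\ge-\ell_j/2$. Therefore $\ell_i\ge\ell_j(1-(t_i-t_j))$ for all $i>j$; this is also true for $j=0$. In particular, $\ell_j\le2\ell_i$ for $i>j$, and the edge $w_jw_{j+1}$ of $\dela$ satisfies
\[
|w_jw_{j+1}|\le|\ell_{j+1}-\ell_j|+\ell_j(t_{j+1}-t_j)\le\ell_{j+1}-\ell_j+3\ell_j(t_{j+1}-t_j).
\]
Summing, we get $d_\dela(w_a,w_b)\le\ell_b-\ell_a+6\beta\ell_b$ for $a<b$.

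Suppose that $vw_a$ and $vw_b$ both belong to $\spanner\cap\round$, with $a<b$. By step 1, $vw_b$ has a witness of radius at most $8\ell_b/\theta$. Then~\eqref{eq:polar} gives $\ell_b-\ell_a\le17\beta\ell_b/\theta$, and so $d_\dela(w_a,w_b)\le23\beta\ell_b/\theta<\ell_b/2$. By Lemma~\ref{lem:stretch}, a shortest path from $w_a$ to $w_b$ in $\spanner$ is shorter than $\ell_b$, so it avoids $v$. Since $\eps/\theta\le10$, its length is at most
\[
d_\dela(w_a,w_b)+\eps\,d_\dela(w_a,w_b)\le\ell_b-\ell_a+236\beta\ell_b .
\]
Together with $vw_a$ and $vw_b$, it forms a simple cycle of length at most $(2+236\beta)\ell_b\le(2+\alpha/2)\ell_b$. This contradicts Lemma~\ref{lem:cycle}.
\end{proof}

It remains to show that $\spanner$ can be updated quickly.

\begin{lemma}\label{lem:updateH}
An update of $\Points$ changes $(\eps^{-1}\log n)^{\Oh(1)}$ edges of $\skel$, and the changes can be found in $(\eps^{-1}\log n)^{\Oh(1)}$ amortized time.
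\end{lemma}

\begin{proof}
For each edge of $\round$, and for each oriented marked edge, we store the number of probes that produce it. We keep each family in a balanced search tree ordered by length. When a point $o$ is inserted or deleted, we apply Lemma~\ref{lem:stable} to the set without $o$, for both types of probes. This lists $(\eps^{-1}\log n)^{\Oh(1)}$ probes. We evaluate each listed probe with and without $o$, and adjust the counts. Adding or removing a marked edge affects two families, and therefore changes $\Oh(1)$ leading edges.
\end{proof}

\begin{lemma}\label{lem:updateS}
After one edge is added to or removed from $\skel$, the outcome of steps 3--7 can be updated in $(\eps^{-1}\log n)^{\Oh(1)}$ worst-case time.
\end{lemma}

\begin{proof}
The midpoint of two points of $\Gamma_j$ lies in $\Gamma_{j-1}$, so $D_j(a,b)\le4|ab|$ by induction. Every edge of $X$ weighs at least its Euclidean length. Hence a table entry or a test of level $j$ depends only on the part of $X$ within distance $32\cdot2^j$ of its starting point. It can thus be evaluated by a shortest-path computation on $\Oh(\gamma^{-2})$ vertices. If no edge of $F$ has an endpoint within that distance of $a$, then $\Delta_F(a,b)=4|ab|$, and $D_j(a,b)=4|ab|$ by~\eqref{eq:est}.

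We store only the entries that differ from $4|ab|$, of which there are $\Oh(L\gamma^{-4})$ per candidate. These entries, the edges of $\skel$, and the outcomes of the tests are kept in balanced search trees indexed by level and grid points.

Let the changed edge have level $j_0$, and let $o$ be one of its endpoints. At most two candidates change, both within distance $3\cdot2^{j_0}$ of $o$, and they take part in the computations of only two blocks. In each of these, compare the old and the new execution. Suppose that, before some round of level $j\ge j_0$, all differences lie within distance $r$ of $o$. Distinct squares of one color are at least $99\cdot2^j$ apart, so they do not influence each other during the round. A square farther than $r+40\cdot2^j$ from $o$ therefore makes the same decisions in both executions. Thus a round increases $r$ by $\Oh(2^j)$, and so does step 7. Summing over rounds and levels, all differences at level $j$ lie within distance $\Oh(2^j/\alpha)$ of $o$.

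This disk contains $\Oh((\alpha\gamma)^{-4})$ pairs of points of $\Gamma_{j-1}$, each with at most one candidate and one entry. We redo these tests and entries in their prescribed order, for each of the $\Oh(L)$ levels concerned. Since $1/\alpha$, $1/\gamma$, and $L$ are polynomial in $\eps^{-1}\log n$, the bound follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$, and let $\Points$ be a set of at most $n$ points in general position that undergoes insertions and deletions. There is a deterministic algorithm that maintains a subgraph $\spanner$ of the Delaunay triangulation $\dela$ of $\Points$ such that:
\begin{enumerate}
\item[(a)] $\spanner$ is plane, and $d_\spanner(p,q)\le(1+\eps)\,d_\dela(p,q)\le(1+\eps)C_0|pq|$ for all $p,q\in\Points$;
\item[(b)] $\spanner$ has maximum degree $\Oh(1/\eps)$ and lightness $\Oh(1/\eps)$;
\item[(c)] an update takes $(\eps^{-1}\log n)^{\Oh(1)}$ amortized time, and changes $(\eps^{-1}\log n)^{\Oh(1)}$ edges of $\spanner$ in the worst case.
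\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from $\spanner\subseteq\dela$ and Lemma~\ref{lem:stretch}, part (b) from Lemmas~\ref{lem:cycle} and~\ref{lem:degree}, and part (c) from Lemmas~\ref{lem:updateH} and~\ref{lem:updateS}.
\end{proof}

With $\eps=0.003$ and the bound $C_0\le1.5949$ of~\cite{MCD26}, the stretch factor is below $1.6$. If $n$ is not known in advance, we rebuild whenever $|\Points|$ has doubled or halved; both bounds in (c) are then amortized.

\section{Tight degree and weight bounds}

In this section, we show by means of the familiar wheel configuration that part (b) of Theorem~\ref{thm:main} cannot be improved by more than a constant factor, even for a fixed point set and even if crossings are allowed.

\begin{proposition}\label{prop:lower}
For every $0<\eps\le1$, there is a set $\Points$ in general position such that every graph $G$ on $\Points$ with $d_G\le(1+\eps)d_\dela$ has maximum degree $\Omega(1/\eps)$ and lightness $\Omega(1/\eps)$.
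\end{proposition}

\begin{proof}
Let $k=\lfloor3/\eps\rfloor$. Take the center $v$ and the vertices of a regular $k$-gon of circumradius 1. For each vertex $w$, the disk with diameter $vw$ contains no other point, so $vw\in\dela$. Every other path from $v$ to $w$ has length at least $1+2\sin(\pi/k)\ge1+4/k>1+\eps$. These strict conditions survive a small perturbation into general position. Hence $G$ contains all $k$ edges $vw$, whereas a minimum spanning tree weighs less than 8.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} together give the following.

\begin{theorem}
The smallest maximum degree and the smallest lightness with which Delaunay distances can always be preserved within a factor of $1+\eps$ are both $\Theta(1/\eps)$. They are attained simultaneously by a plane graph that can be maintained in $(\eps^{-1}\log n)^{\Oh(1)}$ amortized time per insertion or deletion.
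\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, and J. Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.
\bibitem{BCF26} S. Bhore, J. Conroy, and A. Filtser. Dynamic light spanners in doubling metrics. arXiv:2603.23490, 2026.
\bibitem{BGHP10} N. Bonichon, C. Gavoille, N. Hanusse, and L. Perkovi\'c. Plane spanners of maximum degree six. \emph{ICALP}, 2010.
\bibitem{BKPX15} N. Bonichon, I. Kanj, L. Perkovi\'c, and G. Xia. There are plane spanners of degree 4 and moderate stretch factor. \emph{Discrete Comput. Geom.} 53, 2015.
\bibitem{BGS05} P. Bose, J. Gudmundsson, and M. Smid. Constructing plane spanners of bounded degree and low weight. \emph{Algorithmica} 42, 2005.
\bibitem{Cha19} T. M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{SoCG}, 2019. arXiv:1903.08387.
\bibitem{Che89} L. P. Chew. There are planar graphs almost as good as the complete graph. \emph{J. Comput. Syst. Sci.} 39, 1989. Preliminary version in \emph{SoCG}, 1986.
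\bibitem{DFS90} D. Dobkin, S. Friedman, and K. Supowit. Delaunay graphs are almost as good as complete graphs. \emph{Discrete Comput. Geom.} 5, 1990.
\bibitem{Epp02} D. Eppstein. Beta-skeletons have unbounded dilation. \emph{Comput. Geom.} 23, 2002.
\bibitem{GGN06} J. Gao, L. Guibas, and A. Nguyen. Deformable spanners and applications. \emph{Comput. Geom.} 35, 2006.
\bibitem{GR08} L.-A. Gottlieb and L. Roditty. An optimal dynamic spanner for doubling metric spaces. \emph{ESA}, 2008.
\bibitem{KP08} I. Kanj and L. Perkovi\'c. On geometric spanners of Euclidean and unit disk graphs. \emph{STACS}, 2008.
\bibitem{KPT16} I. Kanj, L. Perkovi\'c, and D. T\"urko\u{g}lu. Degree four plane spanners: Simpler and better. \emph{J. Comput. Geom.} 8, 2017. arXiv:1603.03818.
\bibitem{KPX10} I. Kanj, L. Perkovi\'c, and G. Xia. On spanners and lightweight spanners of geometric graphs. \emph{SIAM J. Comput.} 39, 2010.
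\bibitem{KG92} J. M. Keil and C. Gutwin. Classes of graphs which approximate the complete Euclidean graph. \emph{Discrete Comput. Geom.} 7, 1992.
\bibitem{KE24} H. Khodabandeh and D. Eppstein. Maintaining light spanners via minimal updates. arXiv:2403.03290, 2024.
\bibitem{LL92} C. Levcopoulos and A. Lingas. There are planar graphs almost as good as the complete graphs and almost as cheap as minimum spanning trees. \emph{Algorithmica} 8, 1992.
\bibitem{Mat93} J. Matou\v{s}ek. Linear optimization queries. \emph{J. Algorithms} 14, 1993.
\bibitem{MCD26} G. Mo, K. Cheng, and H. Ding. The stretch factor of planar Delaunay triangulations is nearly determined. arXiv:2609.07979, 2026.
\bibitem{NPT92} C. H. Norton, S. Plotkin, and \'E. Tardos. Using separation algorithms in fixed dimension. \emph{J. Algorithms} 13, 1992.
\bibitem{Xia13} G. Xia. The stretch factor of the Delaunay triangulation is less than 1.998. \emph{SIAM J. Comput.} 42, 2013.
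\bibitem{XZ11} G. Xia and L. Zhang. Toward the tight bound of the stretch factor of Delaunay triangulations. \emph{CCCG}, 2011.
\end{thebibliography}

\end{document}
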